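\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\EE}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\tE}{\tilde{\mathcal E}}
\newcommand{\tp}{\tilde p}
\newcommand{\tP}{\tilde P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\eps}{\varepsilon}

\title{Fractional Laplacian with general Hardy-type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D08, 60J35; Secondary 35K08, 31C25}
\keywords{fractional Laplacian, Hardy inequality, heat kernel, ground state}

\begin{document}

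\begin{abstract}
We characterize the open sets $D$ and the locally integrable potentials $V$ for which the heat kernel of $\Delta^{\alpha/2}+V$ on $D$ is comparable to the free heat kernel multiplied by its own total masses at the two endpoints. This happens exactly when the bottom of the spectrum on each ball of radius $r$ centered in $D$ is of order $r^{-\alpha}$. Sharp estimates follow for anisotropic, cylindrical, half-space and many-particle Hardy potentials, critical constants included. The proof sorts paths by their largest jump.
\end{abstract}

\maketitle

\section{Main results and Introduction}

Let $d\ge1$ and $0<\alpha<2$. Let $D\subset\Rd$ be open and nonempty, and let $V\in L^1_{loc}(D)$ be a real Borel function. We study the Schr\"odinger operator
\begin{equation}\label{op}
\Delta^{\alpha/2}+V
\end{equation}
on $D$, with zero exterior condition. Let $p$ be the heat kernel of $\Delta^{\alpha/2}$ on $\Rd$ and let $\tp$ be the possibly infinite Feynman--Kac kernel of \eqref{op}. The corresponding integral operators are $P_t$ and $\tP_t$, and $\E$ is the quadratic form of $-\Delta^{\alpha/2}$; details are in Section~\ref{sec:prel}. Put
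\[
H_t(x)=\int_D\tp(t,x,y)\,dy,\qquad \tE[f]=\E[f]-\int_DVf^2,\quad f\in\Lip(D),
\]
where $\Lip(U)$ denotes the real Lipschitz functions with compact support in $U$, and
\[
\lambda(x,r)=\inf\big\{\tE[f]:\ f\in\Lip(D\cap B(x,r)),\ \|f\|_2=1\big\}.
\]
Our main result is the following criterion.

\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\lambda(x,r)\approx r^{-\alpha}$ for $x\in D$ and $r>0$.
\item[(b)] For $t>0$ we have $H_t<\infty$ a.e. and
\[
\tp(t,x,y)\approx H_t(x)H_t(y)\left(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\right),\qquad x,y\in D.
\]
\end{itemize}
Moreover, {\rm(a)} for $r<R$ implies {\rm(b)} for $t<cR^\alpha$, and {\rm(b)} for $t<R^\alpha$ implies {\rm(a)} for $r<cR$. The constants in each conclusion depend only on $d$, $\alpha$ and the constant in the hypothesis.
\end{theorem}

The notation $f\approx g$ means that $C^{-1}g\le f\le Cg$ with a constant $C$ independent of the variables, and we agree that $0\cdot\infty=0$. The theorem assumes nothing about the sign or the pointwise size of $V$, or about the geometry of $D$. The factors $H_t$ come from a single ground state.

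\begin{theorem}\label{thm:gs}
Assume {\rm(a)}. There is a function $h:D\to[0,\infty]$, positive and finite a.e., such that $\tP_th=h$ for all $t>0$. It is unique up to a constant factor, and
\[
\tp(t,x,y)\approx\frac{h(x)}{P_th(x)}\,\frac{h(y)}{P_th(y)}\,p(t,x,y),\qquad t>0,\ x,y\in D.
\]
The ratio $\tp(t,x,y)/(h(x)h(y))$, defined where $h(x),h(y)\in(0,\infty)$, has a continuous extension to $(0,\infty)\times\overline D\times\overline D$.
\end{theorem}

For Hardy potentials, (a) reduces to the Hardy inequality $\tE\ge0$. Let $E_1,\dots,E_M$ be proper linear subspaces of $\Rd$, let $\pi_i$ be the orthogonal projection onto $E_i^\perp$, and let $\Omega_i$ be bounded real Borel functions. Consider
\begin{equation}\label{hardy}
V(x)=\sum_{i=1}^M\Omega_i\Big(\frac{\pi_ix}{|\pi_ix|}\Big)|\pi_ix|^{-\alpha},\qquad D=\text{a union of components of }\ \Rd\setminus\bigcup_iE_i.
\end{equation}
Examples are the many-particle potential $\kappa\sum_{i<j}|x_i-x_j|^{-\alpha}$ and Hardy potentials on the walls of a polyhedral cone.

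\begin{theorem}\label{thm:hardy}
Assume \eqref{hardy}. If $\tE\ge0$ on $\Lip(D)$, then {\rm(a)} and {\rm(b)} hold, and $h$ is homogeneous. Otherwise $\tp\equiv\infty$ on $(0,\infty)\times D\times D$.
\end{theorem}

For one subspace the estimate is explicit. Write $x=(x',x'')\in\R^k\times\R^{d-k}$, where $1\le k\le d$.

\begin{corollary}\label{cor}
The estimate
\begin{equation}\label{explicit}
\tp(t,x,y)\approx\Big(1+\frac{t^{1/\alpha}}{|x'|}\Big)^{\delta}\Big(1+\frac{t^{1/\alpha}}{|y'|}\Big)^{\delta}\left(t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}}\right),\quad t>0,\ x,y\in D,
\end{equation}
holds in each of the following cases.
\begin{itemize}
\item[(i)] $D=\{x'\ne0\}$, $V=\Omega(x'/|x'|)|x'|^{-\alpha}$ with bounded $\Omega$, and $\tE\ge0$. Here $-\delta$ is the degree of $h$.
\item[(ii)] $D=\{x'\ne0\}$, $V=\kappa_\delta|x'|^{-\alpha}$, $-\alpha<\delta\le(k-\alpha)/2$, and
\[
\kappa_\delta=\frac{2^\alpha\Gamma(\frac{\delta+\alpha}2)\Gamma(\frac{k-\delta}2)}{\Gamma(\frac\delta2)\Gamma(\frac{k-\delta-\alpha}2)}.
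\]
\item[(iii)] $k=1$, $D=\{x'>0\}$, $V=\kappa_\delta|x'|^{-\alpha}$, $-\alpha<\delta\le(1-\alpha)/2$, and
\[
\kappa_\delta=\pi^{-1}\Gamma(1-\delta)\Gamma(\alpha+\delta)\sin\big(\pi(\delta+\alpha/2)\big).
\]
\end{itemize}
In {\rm(ii)} and {\rm(iii)} we have $h=|x'|^{-\delta}$, so $\tp$ is jointly continuous. The constant $\kappa_\delta$ takes every value up to and including $\kappa^*=\kappa_{(k-\alpha)/2}$, and for larger constants $\tp\equiv\infty$.
\end{corollary}

For general nonnegative potentials we determine when the Hardy inequality alone is enough.

\begin{theorem}\label{thm:form}
Let $\alpha<d$, $D=\Rd$, $V\ge0$ and $\int Vf^2\le\theta\,\E[f]$ for $f\in\Lip(\Rd)$. Then {\rm(a)} and {\rm(b)} hold if $\theta<1$, and also if $\theta=1$ and $d<2\alpha$. Whenever $d\ge2\alpha$, they fail for a smooth bounded $V$ with $\theta=1$.
\end{theorem}

Our starting point is the theorem of Bogdan, Grzywny, Jakubowski and Pilarczyk \cite{BGJP}, which is Corollary~\ref{cor}(ii) with $k=d>\alpha$ and $\delta>0$. Jakubowski and Wang \cite{JW} and Cho, Kim, Song and Vondra\v cek \cite{CKSV} added $\delta<0$. Bogdan, Jakubowski, Kim and Pilarczyk \cite{BJKP} proved the continuity of the ratio in Theorem~\ref{thm:gs} for the potential of \cite{BGJP}. The method of \cite{BGJP} was carried over to relativistic operators \cite{JKS}, to angular momentum channels \cite{BJM} and, by Jakubowski and Maciocha \cite{JM}, to the half-line, which is (iii) with $d=1$. It starts from an explicit invariant function; see Jakubowski and Szczypkowski \cite{JS} for a general account. For $\alpha=2$ we refer to Milman and Semenov \cite{MS} and Ishige, Kabeya and Ouhabaz \cite{IKO}.

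Estimates of the form (b) were proved for $V=0$ on $\kappa$-fat sets by Bogdan, Grzywny and Ryznar \cite{BGR}, and for critical killing potentials in \cite{CKSV} and by Song, Wu and Wu \cite{SWW}. In those works $V\le0$, so that $\tp\le p$. In particular, \cite{CKSV} gives (iii) in the repulsive range. Frank and Merz \cite{FM} and Bui and Merz \cite{BM} used it to compare Sobolev norms in the half-space, and the results of \cite{BM} for attractive couplings are conditional on the extension of these bounds to that regime. Corollary~\ref{cor}(iii) provides the extension in every dimension. For form-bounded potentials, Frazier, Nazarov and Verbitsky \cite{FNV} gave exponential bounds for Green functions, with different constants in the upper and lower exponents. To our knowledge, neither implication of Theorem~\ref{thm:main} was known for general $V$. We give no two-sided estimate when (a) fails.

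Our proof does not need $h$ in advance. Condition (a) gives exponential decay in $L^2$ once the jumps longer than a given scale are suppressed. A jump averages over a ball, and so it converts an $L^2$ bound into a pointwise one. Every path has a largest jump, so summing over the scales accounts for all paths. The truncation of jumps goes back to Meyer and is standard in heat kernel theory \cite{BGK}. We combine it, on all scales at once, with Davies' exponential weights \cite{Da,CKS} and the nonlocal localization formula \cite{LY}.

Section~\ref{sec:prel} defines the kernels and their decompositions. Section~\ref{sec:ia} contains the key moment bound, Proposition~\ref{prop:mom}. Theorems~\ref{thm:main} and~\ref{thm:gs} are proved in Section~\ref{sec:est}. In Section~\ref{sec:forms} we examine (a) and deduce the remaining results.

\section{Preliminaries}\label{sec:prel}

Functions on $D$ are extended by zero, and $(f,g)=\int fg$. The positive constants $c,C$ may change from line to line.

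\subsection{The semigroup of $\Delta^{\alpha/2}$}
Let $\nu(z)=\mathcal A|z|^{-d-\alpha}$, with $\mathcal A$ chosen so that
\[
\E[f]=\frac12\iint(f(x)-f(y))^2\nu(x-y)\,dx\,dy=(2\pi)^{-d}\int|\xi|^\alpha|\hat f(\xi)|^2d\xi.
\]
Let $X$ be the isotropic stable process with L\'evy density $\nu$, and $\tau_U=\inf\{t\ge0:X_t\notin U\}$. Put $w(z)=(1+|z|)^{-d-\alpha}$ and $w_y=w(\cdot-y)$. Then $w*w\le Cw$, and the transition density of $X$ satisfies \cite{BBK}
\[
p(t,x,y)\approx t^{-d/\alpha}w\big(t^{-1/\alpha}(x-y)\big)\approx t^{-d/\alpha}\wedge\frac t{|x-y|^{d+\alpha}}.
\]
We call $m:\Rd\to(0,\infty)$ \emph{$t$-regular} if $m(x)\le C(1+t^{-1/\alpha}|x-z|)^{d+\alpha}m(z)$ for all $x,z$, with $C=C(d,\alpha)$. For $g\ge0$ the function $P_tg$ is $t$-regular unless it is identically $0$ or $\infty$.

\subsection{Schr\"odinger perturbations}
For $f\ge0$ let $\tP_tf(x)=\EE^x[e_tf(X_t)]$, where
\[
e_t=\one_{\{t<\tau_D\}}\exp\Big(\int_0^tV_+(X_s)ds\Big)\exp\Big(-\int_0^tV_-(X_s)ds\Big).
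\]
For bounded $V$, the density $\tp$ of $\tP_t$ is the perturbation series of the Dirichlet heat kernel of $D$, see \cite{BHJ}. In general we apply this to $(V\vee(-n'))\wedge n$, and let first $n'\to\infty$ and then $n\to\infty$. Both limits are monotone. Hence $\tp$ is symmetric, satisfies the Chapman--Kolmogorov equations everywhere, and is a density of $\tP_t$ for every starting point. For $V\ge0$ it is the perturbation series, as in \cite{BGJP}. The pair $(\rho^{-1}D,\rho^\alpha V(\rho\,\cdot))$ has the kernel $\rho^d\tp(\rho^\alpha t,\rho x,\rho y)$, and it satisfies (a) with the same constant as $(D,V)$.

A superscript $(n)$ refers to the potential $V\wedge n$. Thus $\tP^{(n)}_t\uparrow\tP_t$ and $\tE^{(n)}\downarrow\tE$. By \cite[Sections~4.4 and~6.1]{FOT}, $\tP_t^{(n)}$ is the self-adjoint semigroup on $L^2(D)$ associated with the closure of $(\tE^{(n)},\Lip(D))$. The spectral theorem gives $(\one_Z,\tP^{(n)}_t\one_Z)>0$ for $Z\subset D$ of finite positive measure, so $H_t>0$ a.e. on $D$. Together with Jensen's inequality it also gives
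\begin{equation}\label{jensen}
(|f|,\tP_t|f|)\ge e^{-t\tE[f]},\qquad f\in\Lip(D),\ \|f\|_2=1.
\end{equation}
If $\{\chi_i\}$ is a locally finite family of Lipschitz functions with $\sum\chi_i^2=1$, then expanding the squares gives the localization formula
\begin{equation}\label{ims}
\sum_i\tE[\chi_if]=\tE[f]+\frac12\iint f(x)f(y)\sum_i(\chi_i(x)-\chi_i(y))^2\nu(x-y)\,dx\,dy.
\end{equation}
By a \emph{partition of scale $\rho$} we mean such a family with each $\chi_i$ supported in a ball of radius $\rho$ and $\sum_i(\chi_i(x)-\chi_i(y))^2\le C(1\wedge\rho^{-2}|x-y|^2)$, where $C=C(d)$. Translates of one function along a lattice provide it.

\subsection{Decomposition by the largest jump}
For $j=0,1,\dots$ let
\[
r_j=2^{-j},\qquad\bar\nu_j(z)=\mathcal A(|z|\vee r_j)^{-d-\alpha},\qquad\nu_j=\nu-\bar\nu_j,\qquad\mu_j=\bar\nu_{j+1}-\bar\nu_j.
\]
Then $\nu_j$ vanishes outside $B(0,r_j)$, $\bar\nu_0\approx w$, $\int\bar\nu_j=br_j^{-\alpha}$ with $b=b(d,\alpha)$, and
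\begin{equation}\label{mu}
c\,r_j^{-d-\alpha}\one_{B(0,r_j/2)}\le\mu_j\le C\,r_j^{-d-\alpha}\one_{B(0,r_j)}.
\end{equation}
We realize $X$ as a sum of independent compound Poisson processes with L\'evy densities $\bar\nu_0,\mu_0,\mu_1,\dots$. Let $T_j$ be the first jump time of the components $\bar\nu_0,\mu_0,\dots,\mu_{j-1}$, and let $Y^j$ be the sum of the other components. Then $Y^j$ has L\'evy density $\nu_j$, and $T_j$ is exponential with rate $br_j^{-\alpha}$ and independent of $Y^j$. Define
\[
K^j_tf(x)=\int f(z)K_t^j(x,dz)=\EE^x[e_tf(X_t);\,t<T_j].
\]
This is the Feynman--Kac semigroup of $Y^j$ on $D$ with potential $V-br_j^{-\alpha}$. If $V$ is bounded above, it is therefore associated with the closure of
\[
\E_j[f]=\frac12\iint(f(x)-f(y))^2\nu_j(x-y)\,dx\,dy+\int(br_j^{-\alpha}-V)f^2=\tE[f]+(\bar\nu_j*f,f).
\]
Formula \eqref{ims} also holds with $\E_j,\nu_j$ in place of $\tE,\nu$.

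Since $T_j\downarrow0$, the event $\{t<T_k\}$ is a.s. the disjoint union of the events $\{T_{j+1}\le t<T_j\}$, $j\ge k$. On each of them the jump at $T_{j+1}$ comes from $\mu_j$. The strong Markov property at $T_{j+1}$, and at $T_0$, gives for $f\ge0$ the Duhamel formulas
\begin{align}
K^k_tf&=\sum_{j\ge k}\int_0^tK^{j+1}_s\big(\mu_j*K^j_{t-s}f\big)\,ds,\label{small}\\
\tP_tf&=K^0_tf+\int_0^tK^0_s\big(\bar\nu_0*\tP_{t-s}f\big)\,ds.\label{big}
\end{align}
Both are identities in $[0,\infty]$, valid at every point. The component $\bar\nu_0$ jumps finitely often before time $t$, so $\tP_tf$ is the sum of the series obtained by iterating \eqref{big}.

\section{Integral analysis}\label{sec:ia}

We begin with a spectral gap for the truncated forms. This is where $\alpha<2$ is essential.

\begin{lemma}\label{lem:gap}
For each $c_0>0$ there are $L\ge1$ and $c>0$ with the following property. Let $j\ge0$ and $f\in\Lip(D)$. If $\lambda(z,Lr_j)\ge c_0(Lr_j)^{-\alpha}$ whenever $B(z,Lr_j)$ meets the support of $f$, then
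\begin{equation}\label{gap}
c\,r_j^{-\alpha}\|f\|_2^2\le\E_j[f]\le\tE[f]+\mathcal A\,r_j^{-d-\alpha}\|f\|_1^2.
\end{equation}
\end{lemma}

\begin{proof}
The second inequality holds because $\bar\nu_j\le\mathcal Ar_j^{-d-\alpha}$. For the first, note that $\E_j[g]\ge\E_j[|g|]\ge\tE[|g|]$ and $\int|z|^2\nu_j(z)dz\le Cr_j^{2-\alpha}$. Formula \eqref{ims} for $\E_j$, with a partition of scale $Lr_j$, gives
\[
\E_j[f]\ge(c_0L^{-\alpha}-CL^{-2})\,r_j^{-\alpha}\|f\|_2^2.
\]
We take $L$ large.
\end{proof}

A ball which meets $D$ lies in a ball of twice the radius centered in $D$. So the lower bound in (a) extends to all centers, with a constant $c_0$. From now until the end of Subsection~\ref{sec:lower} \emph{we assume {\rm(a)} for $r\le2L$}. Then \eqref{gap} holds for all $j\ge0$ and $f\in\Lip(D)$, and it also holds for $V\wedge n$.

\begin{lemma}\label{lem:davies}
For every sufficiently small $a>0$, and all $j\ge0$, $t\ge0$, $z\in\Rd$ and $f\ge0$,
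\[
\int_{B(z,r_j)}K^j_tf\le C\,r_j^{d/2}e^{-2at/r_j^\alpha}\big\|e^{-2a|\cdot-z|/r_j}f\big\|_2.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $V$ is bounded above and $f\in L^2$. Let $\phi=(2a|\cdot-z|/r_j)\wedge n$. Multiplication by $e^{\pm\phi}$ preserves the form domain, and for $g$ in this domain
\begin{align*}
\E_j(e^\phi g,e^{-\phi}g)&=\E_j[g]-\iint g(x)g(y)\big[\cosh(\phi(x)-\phi(y))-1\big]\nu_j(x-y)\,dx\,dy\\
&\ge(c-Ca^2)r_j^{-\alpha}\|g\|_2^2\ge2ar_j^{-\alpha}\|g\|_2^2,
\end{align*}
if $a$ is small. Differentiating $\|e^{-\phi}K^j_tf\|_2^2$ in $t$, we get $\|e^{-\phi}K^j_tf\|_2\le e^{-2at/r_j^\alpha}\|e^{-\phi}f\|_2$. We apply the Cauchy--Schwarz inequality on $B(z,r_j)$ and let $n\to\infty$.
\end{proof}

Since $\EE e^{\xi\cdot Y^j_t}=\exp\big(t\int[\cosh(\xi\cdot z)-1]\nu_j(z)dz\big)$ and $e^{|y|}\le\sum_{i,\pm}e^{\pm\sqrt d\,y_i}$, we also have
\begin{equation}\label{free}
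\EE e^{a|Y^j_t|/r_j}\le2d\,e^{Ca^2t/r_j^\alpha},\qquad 0<a\le1.
\end{equation}
We fix $a\le1$ so small that Lemma~\ref{lem:davies} holds and $a+Ca^2<b/2$ for the constant $C$ in \eqref{free}.

The upper bound in (a) enters only through the next lemma.

\begin{lemma}\label{lem:fat}
If $x\in D$, $j\ge0$ and $B=B(x,r_j/2)$, then $(\one_B,K^j_t\one_B)\ge c\,r_j^d\,e^{-Ct/r_j^\alpha}$.
\end{lemma}

\begin{proof}
Choose $0\le f\in\Lip(D\cap B)$ with $\|f\|_2=1$ and $\tE[f]\le Cr_j^{-\alpha}$. Applying \eqref{gap} at the level $j+i$, with $i$ a large constant, we get $\|f\|_1\ge cr_j^{d/2}$. Choose $n$ so that $\E_j^{(n)}[f]\le C'r_j^{-\alpha}$. Let $\Pi$ be the spectral projection onto $[0,\Lambda r_j^{-\alpha}]$ of the nonnegative operator associated with $\E_j^{(n)}$. Then
\[
cr_j^{d/2}\le(\one_B,f)\le\|\Pi\one_{B\cap D}\|_2+|B|^{1/2}(C'/\Lambda)^{1/2}.
\]
For a large constant $\Lambda$ this gives $\|\Pi\one_{B\cap D}\|_2^2\ge cr_j^d$. Finally, $K_t^j$ dominates its counterpart for $V\wedge n$, so $(\one_B,K^j_t\one_B)\ge e^{-\Lambda t/r_j^\alpha}\|\Pi\one_{B\cap D}\|_2^2$.
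\end{proof}

For $x\in D$ and $\ell>0$ we define
\begin{gather*}
Z_j(t,z)=a\Big(\frac t{r_j^\alpha}+\frac{|z-x|}{r_j}\Big),\qquad F_j(x)=\int_0^\infty\!\!\int e^{Z_j(t,z)}K^j_t(x,dz)\,dt,\\
S(x)=\int_0^\ell K^0_t\one_{B(x,\ell)}(x)\,dt.
\end{gather*}

\begin{proposition}\label{prop:mom}
There are constants $\ell\ge2$ and $C$ such that $F_j(x)\le CS(x)$ for all $j\ge0$ and $x\in D$.
\end{proposition}

\begin{proof}
Fix $x$ and $k\ge0$, and let $\psi(z)=e^{a|z-x|/r_k}$. For $j\ge k$ we have $\psi(v)\le\psi(z)e^{a|v-z|/r_j}$. So \eqref{mu} and Lemma~\ref{lem:davies} give $\mu_j*K^j_u\psi\le Cr_j^{-\alpha}e^{-2au/r_j^\alpha}\psi$, and hence
\[
\int_0^\infty e^{au/r_k^\alpha}\mu_j*K^j_u\psi\,du\le C_1\psi.
\]
We insert this in \eqref{small} and shift the index, to get
\begin{equation}\label{rec}
F_k\le C_1\sum_{j>k}\int_0^\infty\!\!\int e^{Z_k(t,z)}K^j_t(x,dz)\,dt.
\end{equation}
Let $q=2^{\alpha\wedge1}$, so that $Z_j\ge q^{j-k}Z_k$ and $Z_k\ge Z_0$. Considering the cases $Z_k\le\Lambda$ and $Z_k>\Lambda$, we see that
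\[
e^{Z_k}\le e^\Lambda\one_{\{Z_0\le\Lambda\}}+e^{-\Lambda(q^{j-k}-1)}e^{Z_j},\qquad j>k.
\]
Fix $\Lambda>0$ with $C_1\sum_{i\ge1}e^{-\Lambda(q^i-1)}\le1/2$. Put $\ell=\Lambda/a+2$ and
\[
S_j=\int_0^{\ell-1}K^j_t\one_{B(x,\ell-1)}(x)\,dt.
\]
Then \eqref{rec} yields
\begin{equation}\label{absorb}
\sup_{k\ge0}F_k\le C_1e^\Lambda\sum_{j\ge1}S_j+\frac12\sup_{k\ge0}F_k.
\end{equation}

All of this applies to $V\wedge n$, with the same constants. For that potential, \eqref{free} gives
\[
F_j^{(n)}\le2d\int_0^\infty e^{nt-bt/(2r_j^\alpha)}dt\le Cr_j^\alpha\qquad\text{for large }j.
\]
By \eqref{rec}, $F_k^{(n)}\le C_1\sum_{j>k}F_j^{(n)}$, so downward induction shows that $\sup_kF_k^{(n)}<\infty$. We may therefore absorb the last term of \eqref{absorb}. Letting $n\to\infty$, we obtain $\sup_kF_k\le C\sum_{j\ge1}S_j$ for $V$ itself.

It remains to bound this sum. If $z\in D\cap B(x,\ell-1)$, then \eqref{mu} and Lemma~\ref{lem:fat} give
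\[
\int_0^{r_j^\alpha}\mu_j*K^j_u\one_{B(x,\ell)}(z)\,du\ge c.
\]
Now \eqref{small} with $k=0$ and $f=\one_{B(x,\ell)}$, integrated over $t\in(0,\ell)$, gives $S(x)\ge c\sum_{j\ge0}S_{j+1}$.
\end{proof}

\section{Estimates and continuity of the Schr\"odinger heat kernel}\label{sec:est}

\subsection{Upper bound of the heat kernel}
We fix $\ell$ as in Proposition~\ref{prop:mom}.

\begin{lemma}\label{lem:upper}
If $2\le t\le6\ell$ and $x,y\in D$, then $\tp(t,x,y)\le CS(x)S(y)w(x-y)$.
\end{lemma}

\begin{proof}
Let $v\in\Rd$, and let $f\ge0$ be supported in $B(v,1)$ with $\|f\|_2=1$. Let $1\le t\le3\ell$. By \eqref{mu} and Lemma~\ref{lem:davies}, for $0<s<t$,
\[
\mu_j*K^j_{t-s}f(z)\le Cr_j^{-\alpha-d/2}e^{-a(t-s)/r_j^\alpha}e^{-a|z-v|}\le Cr_j^{-\alpha-d/2}e^{-a/r_j^\alpha}e^{-a|x-v|}e^{Z_{j+1}(s,z)}.
\]
Hence, by \eqref{small} and Proposition~\ref{prop:mom},
\[
K^0_tf(x)\le Ce^{-a|x-v|}\sum_{j\ge0}r_j^{-\alpha-d/2}e^{-a/r_j^\alpha}F_{j+1}(x)\le CS(x)w(x-v).
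\]
Next let $g=f$ or $g=w_v$. Lemma~\ref{lem:davies} gives $\int_{B(z,1)}K^0_ug\le Cw_v(z)$ for all $z$ and $u$. Therefore $\bar\nu_0*K^0_ug\le Cw*w_v\le C_2w_v$. Summing the iterates of \eqref{big}, we get $\bar\nu_0*\tP_uf\le C_2e^{C_2u}w_v$. Since $w_v(z)\le Cw(x-v)e^{a|z-x|}$, one more use of \eqref{big} gives
\[
\tP_tf(x)\le K^0_tf(x)+Cw(x-v)F_0(x)\le CS(x)w(x-v).
\]
By duality, $\|\tp(t,x,\cdot)\|_{L^2(B(v,1))}\le CS(x)w(x-v)$. Thus
\[
\tp(2t,x,y)=c\int_\Rd\int_{B(v,1)}\tp(t,x,z)\tp(t,y,z)\,dz\,dv\le CS(x)S(y)(w*w)(x-y).\qedhere
\]
\end{proof}

\subsection{Lower bound of the heat kernel}\label{sec:lower}
We have $\bar\nu_0(z-\cdot)\ge cw_x$ for $z\in B(x,\ell)$. So \eqref{big} gives
\[
\tP_\ell g(x)\ge cS(x)\inf_{0\le s\le\ell}(w_x,\tP_sg),\qquad g\ge0.
\]
Let $t\ge3\ell$. We apply this at $x$ to $g=\tp(t-\ell,\cdot,y)$, for which $(w_x,\tP_sg)=\tP_\ell\tP_{t-2\ell+s}w_x(y)$, and then we apply it at $y$. The result is
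\begin{equation}\label{twojumps}
\tp(t,x,y)\ge cS(x)S(y)\inf_{t-2\ell\le u\le t}(w_y,\tP_uw_x).
\end{equation}
This inequality does not use (a), and it holds for any $\ell>0$ with $c$ depending on $\ell$.

For $B=B(x,1/2)$ and $u\le6\ell$, Lemma~\ref{lem:fat} gives $(w_y,\tP_uw_x)\ge cw(x-y)(\one_B,K^0_u\one_B)\ge cw(x-y)$. Together with Lemma~\ref{lem:upper}, this proves
\begin{equation}\label{two}
\tp(t,x,y)\approx S(x)S(y)w(x-y),\qquad3\ell\le t\le6\ell,\ x,y\in D.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
\emph{{\rm(a)} implies {\rm(b)}.} Assume (a) for $r\le2L$. Lemma~\ref{lem:davies} gives $\int_{B(z,1)}S\le C$ for $z\in\Rd$, and Lemma~\ref{lem:fat} gives $\int_{B(x,1/2)}S\ge c$ for $x\in D$. Hence $S<\infty$ a.e. and $w*S\approx1$ on $D$. Integrating \eqref{two} in $y$, we get $H_t\approx S$ for $3\ell\le t\le6\ell$, and so (b) holds for these $t$. By scaling, (a) for $r<R$ implies (b) for $t<cR^\alpha$. If $R=\infty$, we also obtain
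\begin{equation}\label{double}
H_s\approx H_t,\qquad0<t\le s\le2t.
\end{equation}

\emph{{\rm(b)} implies {\rm(a)}.} Assume (b) for $t<R^\alpha$. Below $x\in D$ and $t=r^\alpha$, where $r<cR$ with a sufficiently small $c$.

\emph{Step 1: averages of $H_t$.} Integrating (b) in $y$, we get $P_tH_t\approx1$ a.e. on $D$, and then on all of $D$ by regularity. Hence $\int_{B(z,r)}H_t\le Cr^d$ for all $z\in\Rd$. The complement of $B(x,Nr)$ thus contributes at most $CN^{-\alpha}$ to $P_tH_t(x)$. So $\int_{B}H_t\ge cr^d$ for $B=B(x,Nr)$ and a constant $N\ge2$. On $B$ we have
\[
H_{2t}=\tP_tH_t\ge cH_t\,r^{-d}\int_BH_t^2.
\]
Integrating over $B$ gives $\int_BH_t^2\le Cr^d$. With the Cauchy--Schwarz inequality we conclude that
\begin{equation}\label{avg}
\int_{B(x,Nr)}H_t\approx\int_{B(x,Nr)}H_t^2\approx r^d,\qquad x\in D.
\end{equation}

\emph{Step 2: the lower bound of $\lambda$.} We use hole filling. Let $s=\sigma^\alpha<t$. By \eqref{avg} there is a constant $\eta\in(0,1)$ such that
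\[
\int_{B(x,\eta\sigma)}H_s\le C\eta^{d/2}\sigma^d\le\frac12\int_{B(x,N\sigma)}H_s.
\]
On $A=B(x,N\sigma)\setminus B(x,\eta\sigma)$ we therefore have $\int_AH_s^2\ge c\sigma^d\ge c'\int_{B(x,\eta\sigma)}H_s^2$. Now
\[
H_t=\tP_sH_{t-s}\approx H_s\,P_s(H_sH_{t-s}),
\]
and the last factor is $s$-regular. So $H_t$ is comparable to a constant multiple of $H_s$ on $B(x,N\sigma)$. For $I(\rho)=\int_{B(x,\rho)}H_t^2$ this gives $I(\eta\sigma)\le C[I(N\sigma)-I(\eta\sigma)]$, that is, $I(\eta\sigma)\le\frac C{C+1}I(N\sigma)$. By iteration, $I(\eps r)\le C\eps^\gamma r^d$ for $0<\eps<1$ and a constant $\gamma>0$. If $f\in\Lip(D\cap B(x,\eps r))$ and $\|f\|_2=1$, then \eqref{jensen} and (b) give
\[
e^{-t\tE[f]}\le Cr^{-d}I(\eps r)\le e^{-1},
\]
provided $\eps$ is a small constant. Thus $\lambda(x,\eps r)\ge r^{-\alpha}$.

\emph{Step 3: the upper bound of $\lambda$.} By Step 2, $\lambda(z,\rho)\ge0$ for all $z\in\Rd$ and $\rho\le2Nr$. So \eqref{ims}, with a partition of scale $r$, gives $\tE[f]\ge-Cr^{-\alpha}\|f\|_2^2$ on $\Lip(D)$. Take $C/r$-Lipschitz functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ on $B=B(x,Nr)$ and $\chi_1\in\Lip(B(x,2Nr))$. By \eqref{ims} again,
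\[
\lambda(x,2Nr)\|\one_Bf\|_2^2\le\tE[\chi_1f]\le\tE^{(n)}[f]+Cr^{-\alpha}\|f\|_2^2.
\]
The inequality between the outer terms extends to the closure of $\tE^{(n)}$. For $f=\tP_t^{(n)}\one_B$ the right side is at most $Cr^{d-\alpha}$, by the spectral theorem. On the other hand, (b) and \eqref{avg} give
\[
\|\one_Bf\|_2^2\ge|B|^{-1}(\one_B,\tP_t^{(n)}\one_B)^2\longrightarrow|B|^{-1}(\one_B,\tP_t\one_B)^2\ge cr^d.
\]
Hence $\lambda(x,2Nr)\le Cr^{-\alpha}$. \qed

\subsection{The ground state}
In the rest of this section (a) holds for all $r>0$. If $m$ is $t$-regular, then \eqref{avg} gives
\begin{equation}\label{reg}
cm\le P_t(H_t^i\,m)\le CP_tm\quad\text{on }D,\qquad i=1,2.
\end{equation}
For the upper bound, note that $p(t,x,\cdot)\,m$ is comparable to a constant on each cube of side $t^{1/\alpha}$, and that the averages of $H_t^i$ on such cubes are bounded.

\begin{lemma}\label{lem:inv}
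Let $g\ge0$ be finite a.e. and not a.e. zero on $D$. If $\tP_tg=g$ a.e., then $0<P_tg<\infty$ and $\tP_tg\approx H_tP_tg$ on $D$, with a constant independent of $g$ and $t$.
\end{lemma}

\begin{proof}
By (b), $\tP_tg\approx H_tm$, where $m=P_t(H_tg)$ is $t$-regular. Also $P_tm=P_{2t}(H_tg)\approx m$. So \eqref{reg} gives $P_tg\approx P_t(H_tm)\approx m$ on $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}, except for continuity]
Let $u_n=H_n/P_1(H_1H_n)(0)$. The denominator is positive, and it is finite by \eqref{avg}. For $n\ge t$, \eqref{double} and (b) give
\[
u_n\approx\tP_tu_n\approx H_tm_{n,t},\qquad m_{n,t}=P_t(H_tu_n).
\]
The functions $m_{n,t}$ are $t$-regular and $m_{n,1}(0)=1$. Comparing the formulas for $t$ and for $1$ at a point where $H_t,H_1\in(0,\infty)$, we see that $m_{n,t}(0)$ stays in a compact subset of $(0,\infty)$ as $n\to\infty$. So $m_t=\liminf_nm_{n,t}$ is $t$-regular, and $u=\liminf_nu_n\approx H_tm_t$. Fatou's lemma gives $\tP_tu\le Cu$, while \eqref{reg} gives $\tP_tu\approx H_tP_t(H_t^2m_t)\ge cu$. Thus $\tP_tu\approx u$ uniformly in $t$. The set $D_0=\{0<u<\infty\}$ has full measure in $D$.

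Let $v_n=n^{-1}\int_0^n\tP_su\,ds$. Then $v_n\approx u$, and $|\tP_tv_n-v_n|\le Ctu/n$ on $D_0$. Along a subsequence, $v_n/u$ converges weakly$^*$ in $L^\infty(D)$ to some $v/u$, with $v\approx u$. For $x\in D_0$ the function $\tp(t,x,\cdot)u$ is integrable, so $\tP_tv_n(x)\to\tP_tv(x)$, and hence $v_n(x)\to\tP_tv(x)$. Therefore $\tP_tv=v$ a.e. for each $t$. The function $h=\tP_1v\approx u$ then satisfies $\tP_th=\tP_1\tP_tv=h$ everywhere. By Lemma~\ref{lem:inv},
\begin{equation}\label{Hh}
H_t\approx h/P_th\quad\text{on }D,
\end{equation}
which gives the estimate of $\tp$.

Let $g$ satisfy the assumptions of Lemma~\ref{lem:inv} for all $t$. Then $g/h\approx P_tg/P_th$ a.e., and the right side varies by a bounded factor on $B(0,t^{1/\alpha})$. Letting $t\to\infty$, we get $\operatorname{ess\,sup}g/h\le C\operatorname{ess\,inf}g/h$. Let $\theta=\operatorname{ess\,inf}g/h$. The same inequality applies to $g-\theta h$ unless this function vanishes a.e., and so $g=\theta h$ a.e. If $\tP_1g=g$ everywhere, then $g=\theta h$ everywhere.
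\end{proof}

For a stopping time $\tau$, the strong Markov property gives
\begin{equation}\label{stop}
h(x)=\EE^x[e_{t\wedge\tau}h(X_{t\wedge\tau})].
\end{equation}

\begin{lemma}\label{lem:bdd}
If $B(x,r)\subset D$ and $|V|\le\Lambda r^{-\alpha}$ on $B(x,r)$, then $H_{r^\alpha}(x)\approx1$, with a constant that also depends on $\Lambda$.
\end{lemma}

\begin{proof}
Let $t=r^\alpha$. Clearly $H_t(x)\ge e^{-\Lambda}\mathbb P^x(\tau_{B(x,r)}>t)=c$. For $r/2<\sigma<r$ and $\tau=\tau_{B(x,\sigma)}$, \eqref{stop} gives $h(x)\le e^\Lambda[P_th(x)+\EE^xh(X_\tau)]$. By M.~Riesz's formula \cite{BBK}, $X_\tau-x$ has the density $c\sigma^\alpha(|z|^2-\sigma^2)^{-\alpha/2}|z|^{-d}$ on $\{|z|>\sigma\}$. Its average over $\sigma\in(r/2,r)$ is at most $Cp(t,0,z)$. So $h(x)\le CP_th(x)$, and we use \eqref{Hh}.
\end{proof}

\subsection{Continuity of the heat kernel}
We complete the proof of Theorem~\ref{thm:gs}. The kernels $Q_t(x,dy)=\tp(t,x,y)h(y)dy/h(x)$ form a Markov semigroup on $D_0$, and
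\begin{equation}\label{Q}
Q_t(x,dy)\approx p(t,x,y)H_t(y)h(y)\,dy/P_th(x).
\end{equation}
We first show that, for $t=r^\alpha$, $x\in D_0$ and $\Lambda\ge2$,
\begin{equation}\label{tail}
Q_t\big(x,B(x,\Lambda r)^c\big)\le C/\log\Lambda.
\end{equation}
By \eqref{Hh} and \eqref{avg}, for every $z\in D$,
\begin{equation}\label{hav}
\int_{B(z,Nr)}h\approx\int_{B(z,Nr)}H_th\approx r^dP_th(z).
\end{equation}
Let $J(r)=\int(r+|y-x|)^{-d-\alpha}h(y)\,dy$. This function decreases, and $J(r)\approx r^{-\alpha}P_th(x)\approx r^{-d-\alpha}\int_{B(x,Nr)}h$. By Tonelli's theorem,
\[
J(\Lambda r)\log\Lambda\le\int_r^\infty J(\sigma)\frac{d\sigma}\sigma\le C\int_r^\infty\!\!\int_{B(x,N\sigma)}h(y)\,dy\,\frac{d\sigma}{\sigma^{d+\alpha+1}}\le CJ(r).
\]
Cover $D$ by balls $B(z_i,Nr)$, $z_i\in D$, with bounded overlap. By \eqref{Q} and \eqref{hav}, the left side of \eqref{tail} is at most
\[
\frac C{J(r)}\int(\Lambda r+|y-x|)^{-d-\alpha}H_t(y)h(y)\,dy\le C\frac{J(\Lambda r)}{J(r)},
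\]
and \eqref{tail} follows.

Let $\omega(t,r)$ be the supremum of $|Q_t(x,A)-Q_t(x',A)|$ over Borel sets $A$ and $x,x'\in D_0$ with $|x-x'|\le r$. It is at most $1$ and nonincreasing in $t$. Let $|x-x'|\le r$. By \eqref{Q}, the measures $Q_{r^\alpha}(x,\cdot)$ and $Q_{r^\alpha}(x',\cdot)$ are comparable, so they have a coupling in which the two points coincide with probability at least $c$. With \eqref{tail} this gives
\[
\omega(t,r)\le(1-c)\,\omega\big(s,(2\Lambda+1)r\big)+C/\log\Lambda,\qquad 0<s\le t-r^\alpha.
\]
Letting $r\to0$ and then $\Lambda\to\infty$, we get $\omega(t,0+)\le(1-c)\omega(s,0+)$ whenever $s<t$. By iteration, $\omega(t,0+)=0$.

Put $q(t,x,y)=\tp(t,x,y)/(h(x)h(y))$ for $x,y\in D_0$. Restrict $t$ to a compact subset of $(0,\infty)$ and $y$ to a bounded set. By the regularity of $P_th$, the function $q(t,x,y)\le Ct^{-d/\alpha}(P_th(y))^{-2}$ is then bounded. Moreover,
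\[
q(t+s,x,y)=\int Q_s(x,dz)\,q(t,z,y).
\]
Taking $s=t$, we see that $q$ is uniformly continuous in $x$, uniformly in such $t$ and $y$. Taking $s\to0$ and using \eqref{tail}, we get uniform continuity in $t$. By symmetry, $q$ is uniformly continuous on bounded sets away from $t=0$, and so it extends to $\overline{D_0}=\overline D$. \qed

\section{Quadratic forms}\label{sec:forms}

In this section the constants may depend on $D$ and $V$.

\subsection{Homogeneous potentials}
The next lemma says that a cone inherits the lower bound in (a) at its vertex. The null sequences in its proof are borrowed from criticality theory \cite{PT}.

\begin{lemma}\label{lem:vertex}
Suppose that $\sigma D=D$ and $V(\sigma x)=\sigma^{-\alpha}V(x)$ for $\sigma>0$, and that $\tE\ge0$. If $\lambda(x,r)\ge cr^{-\alpha}$ for all $x\in\Rd$ and $r\le\eta|x|$, with some $\eta>0$, then $\lambda(x,r)\ge c'r^{-\alpha}$ for all $x$ and $r$.
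\end{lemma}

\begin{proof}
If $r>\eta|x|$, then $B(x,r)\subset B(0,(1+1/\eta)r)$. By scaling it is thus enough to prove $\lambda(0,1)>0$.

Let $\mathcal N$ be the set of weak $L^2_{loc}(\Rd)$ limits of sequences $u_n\in\Lip(D)$ with $\tE[u_n]\to0$. It is a linear space, invariant under dilations. We have
\[
4\iint(u_n)_+(x)\,(u_n)_-(y)\,\nu(x-y)\,dx\,dy=\tE[u_n]-\tE[|u_n|]\le\tE[u_n].
\]
So the limit $u$ satisfies $\int_Bu_+\int_Bu_-=0$ for each ball $B$. Thus no element of $\mathcal N$ changes sign, and therefore $\dim\mathcal N\le1$. Let $A_i=\{2^i\le|x|<2^{i+1}\}$. If $0\neq g\in\mathcal N$, then $g(2\,\cdot)$ is a multiple of $g$. Hence there is a number $\vartheta>0$, depending only on $\mathcal N$, such that
\begin{equation}\label{geo}
\int_{A_i}g^2=\vartheta^i\int_{A_0}g^2,\qquad i\in\mathbb Z.
\end{equation}

Suppose that $\lambda(0,1)=0$. Take $0\le f_n\in\Lip(D\cap B(0,1))$ with $\|f_n\|_2=1$ and $\tE[f_n]\to0$. Fix $0<\gamma<\alpha\wedge d$. Let $M_n$ be the maximum of $2^{-i\gamma}\int_{A_i}f_n^2$, attained at $i=i_n<0$. Since $1\le M_n\sum_{i<0}2^{i\gamma}$, we have $M_n\ge c$. Let $g_n$ be the positive multiple of $f_n(2^{i_n}\cdot)$ with $\int_{A_0}g_n^2=1$. Then
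\[
\int_{A_i}g_n^2\le2^{i\gamma}\quad(i\in\mathbb Z),\qquad\tE[g_n]=2^{i_n(\alpha-\gamma)}M_n^{-1}\tE[f_n]\to0.
\]
A subsequence converges weakly to some $g\in\mathcal N$, and $\int_{A_i}g^2\le2^{i\gamma}$ for all $i$.

We claim that $g\ne0$. Take Lipschitz functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1=1$ on $A_0$ and $\chi_1\ge0$ is supported in $\{1/2\le|x|\le4\}$. By \eqref{ims} and $\tE\ge0$,
\[
\tE[\chi_1g_n]\le\tE[g_n]+C\int_{B(0,8)}g_n^2+C\int_{B(0,8)}g_n\int_{|y|>8}\frac{g_n(y)\,dy}{|y|^{d+\alpha}}\le C.
\]
For large $j$, Lemma~\ref{lem:gap} applies to $\chi_1g_n$ and gives $cr_j^{-\alpha}\le C+\mathcal Ar_j^{-d-\alpha}\|\chi_1g_n\|_1^2$. Fixing a large $j$, we get $\int\chi_1g_n\ge c$, which proves the claim.

Now \eqref{geo} and the bound $\int_{A_i}g^2\le2^{i\gamma}$, $i\in\mathbb Z$, force $\vartheta=2^\gamma$. This is absurd, because $\gamma\in(0,\alpha\wedge d)$ was arbitrary.
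\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy} when $\tE\ge0$]
Let $x\in D$. The hyperplanes among the $E_i$ cut $\Rd$ into finitely many open convex cones, and the one containing $x$ lies in $D$ up to a null set. So $|D\cap B(x,r/2)|\ge cr^d$. Comparing volumes, we find $z\in D\cap B(x,r/2)$ at distance at least $c'r$ from every $E_i$. A test function concentrated near $z$ shows that $\lambda(x,r)\le Cr^{-\alpha}$.

We prove the lower bound by induction on $d$. Let $|x_0|=1$ and $\mathcal I=\{i:x_0\in E_i\}$. Let $V^0$ be the part of the sum \eqref{hardy} with $i\in\mathcal I$. In a small ball $U$ centered at $x_0$ the function $V-V^0$ is bounded, and $D$ coincides with a union $D^0$ of components of $\Rd\setminus\bigcup_{i\in\mathcal I}E_i$. We claim that $(D^0,V^0)$ satisfies the lower bound in (a).

This is clear if $D^0$ is empty. It is also clear if $\mathcal I$ is empty, which is always the case for $d=1$. Otherwise, shrinking test functions toward $x_0$ shows that the form of $(D^0,V^0)$ is nonnegative. In coordinates $(y,s)\in x_0^\perp\times\R$ we have $D^0=D'\times\R$ and $V^0(y,s)=V'(y)$, where $(D',V')$ is of type \eqref{hardy} in dimension $d-1$. Testing with $f(y)\varphi(\eps s)$, using Plancherel's theorem and letting $\eps\to0$, we see that the form of $(D',V')$ is nonnegative. By induction it satisfies the lower bound in (a). Projecting $\xi$ onto $x_0^\perp$ does not increase $|\xi|^\alpha$, so $\E[f]$ is at least the integral over $s$ of the $(d-1)$-dimensional energies of $f(\cdot,s)$. The claim follows.

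Thus $\lambda(x,r)\ge cr^{-\alpha}-C$ whenever $B(x,r)\subset U$. By the compactness of the unit sphere and scaling, $\lambda(x,r)\ge cr^{-\alpha}$ for $r\le\eta|x|$, with some $\eta>0$. Lemma~\ref{lem:vertex} completes the induction, and (a) holds.

By scaling and uniqueness, $h(\sigma\,\cdot)=c(\sigma)h$. The function $c(\sigma)$ is multiplicative, and it is continuous because $h$ is locally integrable on $\Rd$. So it is a power of $\sigma$.
\end{proof}

\subsection{Blowup}
Assume \eqref{hardy}, and let $\tE[f]<0$ for some $f\in\Lip(D)$. We may suppose that $f\ge0$ and $\|f\|_2=1$. Let $f_\eps=\eps^{-d/2}f(\cdot/\eps)$. For fixed $x,y$ and all $\eps<1$ we have $w_x\wedge w_y\ge c\eps^{d/2}f_\eps$. By \eqref{jensen}, for every $u>0$,
\[
(w_y,\tP_uw_x)\ge c\,\eps^d\exp\big(-u\eps^{-\alpha}\tE[f]\big)\to\infty\qquad\text{as }\eps\to0.
\]
Since $V$ is locally bounded in $D$, we have $S>0$ on $D$ for every $\ell>0$. Now \eqref{twojumps} with $\ell=t/3$ gives $\tp(t,x,y)=\infty$. This completes the proof of Theorem~\ref{thm:hardy}. \qed

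\subsection{Proof of Corollary~\ref{cor}}
The first $k$ coordinates of $X$ form the isotropic stable process in $\R^k$. So $H_t(x)$ equals the corresponding function of $x'$ in dimension $k$, and invariant functions lift from $\R^k$ to $\Rd$. By Theorem~\ref{thm:hardy}, $\tE\ge0$ if and only if $H_t<\infty$ a.e. We may therefore assume $d=k$.

Suppose that $\tE\ge0$, and let $-\beta$ be the degree of $h$. By Lemma~\ref{lem:bdd} and \eqref{Hh}, $h\approx1$ on the part of the unit sphere in $D$. So $h\approx g_\beta$, where $g_\beta=|x|^{-\beta}\one_D$. Since $P_th<\infty$, we have $-\alpha<\beta<k$, and then $P_th(x)\approx(|x|+t^{1/\alpha})^{-\beta}$. Theorem~\ref{thm:gs} gives \eqref{explicit} with the exponent $\beta$. This proves (i).

In (ii) and (iii) we use the known identity
\[
\Delta^{\alpha/2}g_\beta=-\kappa_\beta|x|^{-\alpha}g_\beta\quad\text{on }D,\qquad-\alpha<\beta<k,
\]
see \cite{DKK,JM}; both sides are analytic in $\beta$ on this interval. Since $g_\beta(y)$ is convex in $\beta$, the identity shows that $\beta\mapsto\kappa_\beta$ is strictly concave. This function is also symmetric about $(k-\alpha)/2$ and tends to $-\infty$ as $\beta\to-\alpha$.

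Let $V=\kappa|x|^{-\alpha}$. If $U$ is open and relatively compact in $D$, $x\in U$ and $\tau=t\wedge\tau_U$, then Dynkin's formula gives
\begin{equation}\label{dynkin}
\EE^x[e_\tau g_\beta(X_\tau)]=g_\beta(x)+(\kappa-\kappa_\beta)\,\EE^x\int_0^\tau e_s|X_s|^{-\alpha}g_\beta(X_s)\,ds.
\end{equation}
If $\tE\ge0$, then $h$ is a multiple of $g_\beta$. In (iii) this follows from homogeneity. In (ii) we also use that $h$ is radial, by uniqueness. So \eqref{stop} and \eqref{dynkin} give $\kappa_\beta=\kappa$. In particular, if $\kappa>\kappa^*$, then $\tE\ge0$ fails and $\tp\equiv\infty$.

Now let $\kappa=\kappa_\delta$ with $\delta\le(k-\alpha)/2$. Applying \eqref{dynkin} to $g_\delta$ and letting $U\uparrow D$, we get $\tP_tg_\delta\le g_\delta$. So $\tp\not\equiv\infty$, and hence $\tE\ge0$. Since $\delta$ is the smaller root of $\kappa_\beta=\kappa$, we have $\beta\ge\delta$. On the other hand, (b) gives $g_\delta\ge\tP_1g_\delta\ge cH_1\approx g_\beta$ near the origin, so $\beta\le\delta$. \qed

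\subsection{Proof of Theorem~\ref{thm:form}}
Since $V\ge0$, the upper bound in (a) follows from the case $V=0$. If $\theta<1$, then $\tE\ge(1-\theta)\E$ gives the lower bound.

Let $\theta=1$ and $\alpha<d<2\alpha$, and write $B_r=B(0,r)$. By translation and scaling it suffices to prove $\lambda(0,1)\ge c$ with $c=c(d,\alpha)$. All constants in this argument depend only on $d$ and $\alpha$. Replacing $V$ by $(1-1/n)(V\wedge n)$, we may assume that $V$ is bounded and $\theta<1$.

Fix a nonzero $0\le\varphi\in\Lip(B_4\setminus\overline{B_3})$. For $f\in\Lip(B_2)$ and $s>0$,
\[
0\le\tE[|f|+s\varphi]\le\tE[f]-cs\|f\|_1+s^2\E[\varphi].
\]
Hence $\|f\|_1^2\le C\tE[f]$, and this extends to the closure of the form on $B_2$. Let $G$ and $\tilde G$ be the Green operators of $\Delta^{\alpha/2}$ and $\Delta^{\alpha/2}+V$ on $B_2$. For $f=\tilde G1$ we have $\tE[f]=\|f\|_1$, so $\|\tilde G1\|_1\le C$.

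The Green function estimates for the ball \cite{CS} give $G(x,y)\le C(2-|y|)^{\alpha/2}|x-y|^{\alpha-d}$ for $x\in B_1$, and $G1(y)\approx(2-|y|)^{\alpha/2}$. Since $2(d-\alpha)<d$, it follows that $\|G(\cdot,y)\|_{L^2(B_1)}\le C\|G(\cdot,y)\|_1$. For $0\le g\in L^2(B_2)$ we have $\tilde Gg=G(g+V\tilde Gg)$, with $g+V\tilde Gg\ge0$. So Minkowski's inequality gives $\|\tilde Gg\|_{L^2(B_1)}\le C\|\tilde Gg\|_1$. We apply this to $0\le g\in\Lip(B_1)$ and to the constant $1$:
\[
\|\tilde Gg\|_{L^2(B_1)}\le C(g,\tilde G1)\le C\|g\|_2\|\tilde G1\|_1\le C\|g\|_2.
\]
Therefore $\|g\|_2^4\le(g,\tilde Gg)\,\tE[g]\le C\|g\|_2^2\,\tE[g]$, and $\lambda(0,1)\ge c$.

Finally, let $d\ge2\alpha$ and $g(x)=(1+|x|^2)^{(\alpha-d)/2}$. Then $\Delta^{\alpha/2}g+Vg=0$, where $V$ is a positive multiple of $(1+|x|^2)^{-\alpha}$, see \cite{Lieb}. Multiplying by $gu^2$ and integrating, we get
\[
\tE[gu]=\frac12\iint(u(x)-u(y))^2g(x)g(y)\nu(x-y)\,dx\,dy\ge0,\qquad u\in\Lip(\Rd).
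\]
So the hypothesis holds with $\theta=1$. Take $u=\chi(\cdot/r)$, where $\chi\in\Lip(B_1)$ equals $1$ on $B_{1/2}$. Since $g(x)\le|x|^{\alpha-d}$, scaling gives $\tE[gu]\le Cr^{\alpha-d}$. Hence
\[
r^\alpha\lambda(0,r)\le Cr^{2\alpha-d}\Big(\int_{B_{r/2}}g^2\Big)^{-1}\to0\qquad\text{as }r\to\infty,
\]
because for $d=2\alpha$ the integral diverges. Thus (a) fails, and by Theorem~\ref{thm:main} so does (b). \qed

\end{document}
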